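# Proof of a discontinuous phase transition in the spin-1 Baxter–Wu model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the order of the phase transition of the spin-1 Baxter–Wu model in a crystal field Δ by rigorous methods. For every temperature T ≤ 3/4, in units of J/k_B, we prove that the paramagnetic phase ends in a discontinuous transition. For T ≤ 2/3 we determine all periodic Gibbs states at every Δ. There is a single transition, at which the magnetization jumps and exactly five phases coexist, each with a finite correlation length. The proof compares the vacancy contours of the dual model with the hulls of critical percolation. We also show that ferromagnetic and ferrimagnetic states cannot undergo transitions of different order at any Δ, contrary to a suggestion made for Δ = 0. The order of the transition at Δ = 0 itself is not settled here.

## I. Introduction

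Some adsorbed layers, such as oxygen on Ru(0001), disorder with exponents close to those of the four-state Potts model [1]. The Baxter–Wu (BW) model belongs to the same class. It has three-spin couplings on the triangular lattice [2], and for spin 1/2 its exact solution gives a continuous transition at T = 2/ln(1+√2) ≈ 2.269 [3].

The spin-1 model has been harder to understand. Kinzel, Domany and Aharony conjectured that any density of vacancies makes the transition discontinuous [4]. Later work reported a continuous line ending at a pentacritical point, placed variously at T ≈ 1.22, 1.4 and 0.98 [5–7]. Simulations along that line were interpreted as four-state Potts behavior [8].

At zero crystal field, Jorge, Ferreira and Caparica found both critical exponents and a latent heat [9]. They proposed that the ferromagnetic state disorders discontinuously and the ferrimagnetic states continuously.

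The strongest recent evidence is numerical. Mataragkas *et al.* located the transition line and measured a nonzero interface tension at T = 1.1 [10]. Lee *et al.* combined tensor networks with conformal perturbation theory, resolved five coexisting phases at Δ = 1, and argued that the whole line is of first order [11].

On the rigorous side, Pirogov–Sinai theory [12] applies at sufficiently low, unspecified temperatures, and discontinuous transitions have been proved for diluted models with pair interactions [13]. We know of no proof of the order of the spin-1 BW transition at any specified temperature.

In the present work we give such a proof for all T ≤ 3/4, about one third of the temperature span of the transition line. According to the estimates of Ref. [10], this corresponds to 1.885 ≤ Δ < 2. For T ≤ 2/3 we obtain the complete phase diagram. At Δ = 0 we rule out the scenario of Ref. [9], but we fall short of determining the order there.

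Section II defines the model. Section III proves a chessboard estimate for single triangles, and Sec. IV applies it to contours. Section V contains the results and Sec. VI the conclusions.

## II. The Baxter–Wu model

We set J = k_B = 1. The spins take the values $s_x=0,\pm1$, and

$$H=-\sum_t s_t+\Delta\sum_x n_x,\qquad n_x=s_x^2 .$$

A subscript $t$ always denotes the product over the three corners of the elementary triangle $t$. With

$$K=1/T,\qquad z=e^{\Delta/T},\qquad \varepsilon=e^{-2K},$$

a configuration has weight $\prod_te^{Ks_t}\prod_xz^{1-n_x}$. Let $\lambda_*$ be the partition function per site. The all-plus configuration and Jensen's inequality give

$$\lambda_*\ge\lambda:=\max(e^{2K},\,z+2).$$

A site is *occupied* if $n_x=1$ and *vacant* otherwise. A triangle is *full* if $n_t=1$, *good* if $s_t=1$, *frustrated* if $s_t=-1$, and *bad* if it is not good.

Each triangle has one corner on each of the sublattices A, B, C. The ferromagnetic ground state and the three ferrimagnetic ones form a group $G$, and $s\mapsto gs$ is a symmetry for each $g\in G$. Two adjacent signs determine an element of $G$. This gives the following rigidity property.

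**(R)** Signs whose product is +1 on every triangle of an edge-connected set agree on that set with a single $g\in G$.

We use the Griffiths–Ginibre inequalities [14], valid for any even single-site measure.

**(G1)** With nonnegative couplings, monomials in the spins satisfy $\langle M\rangle\ge0$ and $\langle MM'\rangle\ge\langle M\rangle\langle M'\rangle$.

**(G2)** If $|J|\le J'$ for every coupling, then $|\langle M\rangle_J|\le\langle M\rangle_{J'}$.

It follows that $\langle M\rangle$ increases with the volume for vacant (free) boundary conditions and decreases for plus boundary conditions. The limits are translation-invariant Gibbs states $\mu^0$ and $\mu^+$. We write $\mu^g$ for the image of $\mu^+$ under $g$, and $m=\langle s_x\rangle^+$.

The next lemma parallels the known monotonicity of the Blume–Capel model [15].

**Lemma 1.** *Let $\eta,\eta'$ be boundary conditions with $|\eta|\le\eta'$, and let $z\ge z'$. The occupation numbers $n$ under $(\eta,z)$ and $n'$ under $(\eta',z')$ can be coupled so that $n\le n'$. Moreover,*

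$$\langle s_t\rangle^+-\langle s_t\rangle^0\ \ge\ \frac{4\tanh K}{(z+2)^2}\,\big(\langle n_x\rangle^+-\langle n_x\rangle^0\big).\tag{1}$$

*Proof.* Write $s_x=n_x\sigma_x$, with $\sigma_x=\pm1$ on all sites. The weight of $n$ is $e^{F(n)}\prod_x(z/2)^{1-n_x}$, where

$$F(n)=\ln\sum_\sigma \exp\Big(K\sum_tn_t\sigma_t\Big).$$

Let each $n_x$ range over $[0,1]$. By (G2), $\partial F/\partial n_x$ at $(\eta,n)$ is at most its value at $(\eta',n')$ whenever $n\le n'$. Integrating over $n_x$ shows that the conditional probabilities of occupying $x$ are ordered in the same way. Holley's theorem [16] gives the coupling.

Now take free and plus boundary conditions at the same $z$. The conditional occupation probabilities are ordered and at least $2/(z+2)$. Using this at two corners of $t$ gives

$$\langle n_t\rangle^+-\langle n_t\rangle^0\ge \frac{4}{(z+2)^{2}}\big(\langle n_x\rangle^+-\langle n_x\rangle^0\big).$$

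The conditional means of $\sigma_t$ are also ordered, and are at least $\tanh K$ on a full triangle. This proves (1). ∎

## III. Chessboard estimate

The usual chessboard estimate [17] uses perpendicular mirrors, some of which would cut through the triangles [18]. We need a version that uses only the three families of lattice lines.

Let each site carry a variable in a finite set. A *weight* $w$ is a nonnegative function of the variables at the A, B and C corners of a triangle. An *assignment* $a$ places a weight $a(t)$ on each triangle. Let $Z_R(a)$ be its partition function on a rhombus of side $R=3\cdot2^k$, summed over all sites.

For a constant assignment, $Z_{2R}(w)\le Z_R(w)^4$. Hence the partition function per three sites,

$$Q(w)=\lim_{R\to\infty}Z_R(w)^{3/R^2},$$

is also an infimum over $R$. In particular, $Q(w+\delta)\downarrow Q(w)$ as $\delta\downarrow0$.

**Lemma 2.** *Fix a finite set of weights and positive numbers $q(w)\ge Q(w)$. Uniformly over assignments of these weights,*

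$$Z_R(a)\le e^{o(R^2)}\prod_t q(a(t))^{1/6}.$$

*Proof.* By adding $\delta$ and letting $\delta\to0$ after $R\to\infty$, we may assume that all weights are positive.

For a periodic assignment $a$, let $p(a)$ be the logarithm of the partition function per triangle. Let $\bar p(a)$ be the spatial average of $\frac16\ln Q(a(t))$. Repeating a rhombus periodically changes $\ln Z_R$ by $O(R)$ per copy, so it suffices to prove $p(a)\le\bar p(a)$.

Cut the lattice into rows along one lattice direction. Let $T_j$ be the transfer matrix of row $j$ on a wide cylinder. Reflection in a lattice line preserves each sublattice, so $T_j^{\mathsf T}$ is the transfer matrix of the mirror image of row $j$. Let $a^{(j)}$ be the periodic assignment obtained by reflecting that row repeatedly.

We have $\|\prod_jT_j\|\le\prod_j\|T_j\|$, and $\|T_j\|^2$ is the largest eigenvalue of $T_jT_j^{\mathsf T}$. Therefore

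$$p(a)\le \mathbb E_j\,p(a^{(j)}),\qquad \bar p(a)=\mathbb E_j\,\bar p(a^{(j)}),$$

where $j$ is uniform over one period.

Let $d(a)$ be the density of edges separating different weights. On average, passing to $a^{(j)}$ removes the contribution of the edges parallel to the rows and preserves the rest. For the best of the three directions, $\mathbb E_j\,d(a^{(j)})\le\frac23d(a)$. After $k$ such steps we have a random periodic assignment $b$ with

$$p(a)\le\mathbb E\,p(b),\qquad \bar p(a)=\mathbb E\,\bar p(b),\qquad \mathbb E\,d(b)\le(2/3)^kd(a).$$

Tile the plane with rhombi of side $r$. The fraction of them on which $b$ is not constant is $O(r^2d(b))$, so

$$p(b)\le\bar p(b)+C/r+Cr^2d(b),$$

where $C$ depends only on the set of weights. Take expectations, let $k\to\infty$, and then let $r\to\infty$. ∎

## IV. Contour estimates

Throughout this section $T\le3/4$, so $\varepsilon<0.07$. Define

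$$\alpha=\tfrac12(1+\varepsilon)^2,\qquad \rho=2/\lambda\le2\varepsilon,\qquad y=1-\rho\ge z/\lambda .$$

Then $\rho<\alpha$, $2\alpha>1$ and $2y>1$.

### A. Dual representation

We apply the duality of Refs. [2, 19] at fixed $n$, in a rhombus with free boundary conditions. On full triangles write $e^{Ks_t}=\cosh K+s_t\sinh K$. Summing over the signs gives a factor 2 per occupied site and leaves the sets $S$ of full triangles that meet each site an even number of times.

Each such $S$ equals $\{t:\zeta_t=-1\}$ for exactly one configuration of dual spins $\zeta_x=\pm1$ that is +1 on the boundary. To construct it, start from $\zeta=1$ outside the rhombus and determine the third corner of each triangle from the other two. The evenness condition is precisely the condition for consistency around a site.

In the variables $(n,\zeta)$, occupied sites have weight 2 and vacant sites have weight $z$. The triangle factors are:

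| | $\zeta_t=+1$ | $\zeta_t=-1$ |
|---|---|---|
| full | $\cosh K$ | $\sinh K$ |
| not full | 1 | 0 |

By (R), the dual spins are rigid along every vacancy contour. This is the reason for using them.

Give one sixth of each site weight to each adjacent triangle, and call the resulting weight $w$. Any configuration can be made to satisfy the dual boundary condition at a cost $e^{O(R)}$, by occupying the two outer layers and setting $\zeta=1$ on the boundary. Hence $Q(w)\le\lambda_*^3$.

**Lemma 3.** *Restrict $w$ by prescribing $(n,\zeta)$ at $f$ occupied corners and $v$ vacant corners, and let $Q_{f,v}$ be the resulting value of $Q$. Then*

$$Q_{f,0}\le\alpha^f\lambda_*^3,\qquad Q_{f,v}\le\rho^fy^v\lambda_*^3\quad(v\ge1).$$

*Proof.* If $v\ge1$, no triangle is full, so $\zeta\in G$. Hence

$$Q_{f,v}\le2^fz^v(z+2)^{3-f-v}\le\rho^fy^v\lambda^3.$$

Let $v=0$. The case $f=0$ was treated above. For $f=3$ we have $Q_{3,0}\le8\cosh^6K\le\alpha^3\lambda^3$.

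Put $c=\cosh^2K$ and $h=\sinh^2K$. Since $e^{2K}\le\lambda$, $z\le\lambda$ and $1/\lambda\le\varepsilon$,

$$2(c^3+h^3)+z=\frac{e^{6K}}{16}(1+15\varepsilon^2+15\varepsilon^4+\varepsilon^6)+z\le\frac{\lambda^3}{16}(1+32\varepsilon^2).\tag{2}$$

For $f=2$ the remaining sites are independent, so $Q_{2,0}=4[2(c^3+h^3)+z]\le\alpha^2\lambda^3$.

For $f=1$, fix sublattice A and sum over sublattice B. Each B site leaves a function of three C sites, and each C site enters three such functions. The generalized Hölder inequality [20] bounds the sum of their product by the product of their $L^3$ norms. Thus $Q_{1,0}\le2\Sigma^{1/3}$, where, ordering the terms by the number of vacant C sites,

$$\begin{aligned}\Sigma={}&16[2(c^3+h^3)+z]^3+48[2ch(c+h)]^3\\&+24z\,[(2c^2+z)^3+2(2ch)^3+(2h^2)^3]\\&+12z^2[(2c+z)^3+(2h)^3]\\&+2z^3(z+2)^3 .\end{aligned}$$

Use (2) together with $2ch(c+h)\le\lambda^3/16$, $c\le0.287\lambda$, $h\le\lambda/4$ and $ch\le\lambda^2/16$. After multiplication by $64/\lambda^9$, the four lines are at most $1+28\varepsilon^2$, $29\varepsilon^2$, $16\varepsilon^2$ and $9\varepsilon^2$. Therefore

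$$64\,\Sigma/\lambda^9\le1+82\varepsilon^2\le1+6\varepsilon\le(1+\varepsilon)^6,$$

which gives $Q_{1,0}\le\alpha\lambda^3$. ∎

### B. Comparison with critical percolation

Triangles that have both occupied and vacant corners form disjoint *contours* on the honeycomb lattice. An *arc* $\gamma$ is a finite connected piece of a contour, possibly a whole loop. It comes with its sets $O(\gamma)$ and $V(\gamma)$ of occupied and vacant corners.

Let $N_1$ and $N_2$ count the triangles of $\gamma$ with one and two occupied corners, and put

$$W(\gamma)=4\,(2\alpha)^{|O(\gamma)|}(2y)^{|V(\gamma)|}(\rho/\alpha)^{(N_1+2N_2)/6}.\tag{3}$$

Let $\mathbb P$ denote independent site percolation with density 1/2.

**Lemma 4.** *Let $\gamma_1,\dots,\gamma_k$ be arcs with no common triangle, $r$ of which share a site with an earlier arc. Let $\mathcal A$ be the event that they all occur and that all triangles of a finite set $\mathcal F$ are frustrated. In every periodic Gibbs state $\mu$,*

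$$\mu(\mathcal A)\le 2^{-r}\,\varepsilon^{|\mathcal F|}\;\mathbb P(\gamma_1,\dots,\gamma_k\text{ occur})\prod_iW(\gamma_i).\tag{4}$$

*Proof.* Call the right side $B$, and work first in a rhombus with free boundary conditions.

Fix $n$ and remove the couplings on $\mathcal F$. Expanding $\prod_{t\in\mathcal F}(1\pm\sigma_t)$ and using (G1) shows that "all frustrated" is no more likely than "all good". After the couplings are restored, its conditional probability is therefore at most $\varepsilon^{|\mathcal F|}$.

The remaining event depends only on $n$, so we may use the dual representation. By (R), $\zeta$ agrees with an element of $G$ on each arc. A site shared with an earlier arc leaves only two of the four elements, so there are at most $4^k2^{-r}$ choices.

Let $O=\bigcup_i O(\gamma_i)$ and $V=\bigcup_i V(\gamma_i)$. For each choice, impose the prescribed $(n,\zeta)$ in all six triangles around every site of $O\cup V$. Since $\rho<\alpha$, Lemmas 2 and 3 bound the probability of this choice by

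$$e^{o(R^2)}\,\alpha^{|O|}y^{|V|}\prod_i(\rho/\alpha)^{(N_1(\gamma_i)+2N_2(\gamma_i))/6}.$$

The percolation probability in (4) equals $2^{-|O|-|V|}$. As $2\alpha,2y>1$, the probability of $\mathcal A$ is at most $e^{o(R^2)}B$.

We remove the prefactor by a large-deviation argument in the spirit of Ref. [21]. Place $M\asymp R^2$ disjoint translates $\mathcal A_1,\dots,\mathcal A_M$ in the rhombus, using periods of $\mu$. By the same argument, any $j$ of them occur together with probability at most $e^{o(R^2)}B^j$, uniformly. This also holds under $\mu$, since boundary conditions cost $e^{O(R)}$.

For $x>0$, Jensen's inequality now gives

$$(1+x)^{M\mu(\mathcal A)}\le\mu\Big[\prod_i(1+x\mathbf 1_{\mathcal A_i})\Big]\le e^{o(R^2)}(1+xB)^M .$$

Take $M$th roots, let $R\to\infty$, and then let $x\to0$. ∎

**Lemma 5.** *In every periodic Gibbs state, the probability that a contour crosses a given edge and reaches distance $\ell$ from it is at most $Ce^{-\kappa\ell}$. The constants $C,\kappa>0$ are locally uniform in $(T,\Delta)$.*

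*Proof.* Take a rhombus of diameter about $\ell$ centered on the edge. Follow the contour in both directions until it leaves the rhombus. This gives an arc $\gamma$ with $N_1+N_2$ at least a constant times $\ell$.

Each triangle adds one corner to those already met, so $|O|\le N_2+1$ and $|V|\le N_1+1$. The two kinds of triangle turn the contour by 60° in opposite senses. Closing the arc along the outside of the rhombus gives a simple loop, with total turning ±360°. Hence $|N_1-N_2|$ is bounded by an absolute constant.

It follows from (3) that $W(\gamma)\le C\theta^{(N_1+N_2)/2}$, where

$$\theta=4y\sqrt{\alpha\rho}\ \le\ 4(1-2\varepsilon)(1+\varepsilon)\sqrt\varepsilon\ <\ 0.98 .\tag{5}$$

Here we used that $(1-\rho)\sqrt\rho$ increases for $\rho<1/3$, and that the middle expression increases for $\varepsilon\le0.07$.

Different arcs through the given edge are mutually exclusive, so their $\mathbb P$-probabilities sum to at most 1. Lemma 4 completes the proof. ∎

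## V. Results

### A. Ferromagnetic and ferrimagnetic order

The first result is an elementary consequence of symmetry and the correlation inequalities. It holds for all parameters, including Δ = 0.

**Theorem 1.** *For every $T$ and $\Delta$, the three ferrimagnetic states $\mu^g$ have magnetization per site $-m/3$ and the same energy as $\mu^+$. If $m=0$, every Gibbs state is invariant under $G$.*

*Proof.* A ferrimagnetic $g$ preserves $H$ and reverses two sublattices, which proves the first statement.

Let $M$ be a monomial that is not invariant under $G$. It transforms like $s_x$ for $x$ in one of the sublattices, so $Ms_x$ is invariant. By (R) and linear algebra modulo 2, the sites with odd exponent in $Ms_x$ form a sum of triangles. After extra factors $n_{x'}$ are inserted, $Ms_x$ is thus a product of factors $s_t$ and $n_{x'}$, each of positive mean.

Inserting factors $n_{x'}$ can only decrease the expectation of a monomial in $\mu^+$, by (G1) at fixed $n$. Hence (G1) gives $\langle Ms_x\rangle^+>0$, and also

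$$m\ge\langle M^2s_x\rangle^+\ge\langle M\rangle^+\langle Ms_x\rangle^+ .$$

So $m=0$ implies $\langle M\rangle^+=0$. By (G2), $\langle M\rangle$ then vanishes in every Gibbs state. ∎

The two kinds of order therefore appear at the same temperature, with equal energy jumps and proportional magnetization jumps. They cannot have transitions of different order, as was suggested in Ref. [9].

### B. Discontinuous phase transition

Call a configuration *dense* if every finite set is surrounded by a circuit of occupied sites, and *dilute* if the same holds with vacant sites. A state is dense or dilute if almost all its configurations are.

**Theorem 2.** *There is a continuous function $\Delta_t(T)$ on $0<T\le3/4$ with the following properties.*

1. *For $\Delta>\Delta_t$ the Gibbs state is unique and dilute, and $m=0$.*
2. *For $\Delta<\Delta_t$ every periodic Gibbs state is dense.*
3. *At $\Delta_t$ one has $\langle n_x\rangle^+>\langle n_x\rangle^0$ and $\langle s_t\rangle^+>\langle s_t\rangle^0$. In particular, the free energy is not differentiable there.*
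4. *For $\Delta\ge\Delta_t$, truncated correlations in $\mu^0$ decay exponentially, with locally uniform constants.*

*Proof.* Consider the annuli between concentric rhombi of sides $\ell,2\ell,4\ell,\dots$ in a periodic Gibbs state. By Lemma 5, except with probability exponentially small in $\ell$, no contour crosses any of these annuli or surrounds the innermost rhombus. Each annulus then contains an occupied or a vacant circuit, and all circuits around the innermost rhombus have the same type.

Thus almost every configuration is either dense or dilute, and not both. The first annulus determines the type up to an exponentially small error.

Both types are translation-invariant tail events, so conditioning on either gives another periodic Gibbs state. At fixed $T$, let $D$ be the set of $z$ that admit a dense periodic state, and $E$ the set that admit a dilute one. Then $D\cup E=(0,\infty)$, and these sets have three further properties.

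* *Monotonicity.* By Lemma 1, $z\in D$ exactly when $\mu^+$ is dense. Any dilute Gibbs state equals $\mu^0$, as one sees by conditioning on the outermost vacant circuit in a large box. So $z\in E$ exactly when $\mu^0$ is dilute. By Lemma 1 again, $D$ is a lower interval and $E$ an upper interval.

* *Closedness.* A limit of translation-invariant dense states still has an occupied circuit in the first annulus, up to the same exponentially small error. Hence it is dense. The same holds for dilute states. This argument applies jointly in $(T,z)$.

* *Nontriviality.* Given all other spins, a site is occupied with probability above 1/2 if $z<2$, and below 1/2 if $z>2\cosh6K$. The site percolation threshold is 1/2 [22]. All Gibbs states are therefore dense in the first case and dilute in the second.

Consequently $D=(0,z_1]$ and $E=[z_0,\infty)$, with $0<z_0\le z_1<\infty$.

For $z\in[z_0,z_1]$, the laws of $n$ under $\mu^0$ and $\mu^+$ are ordered and different, so their densities differ. The vacancy density of any translation-invariant Gibbs state is a subgradient of the convex function $\ln z\mapsto\ln\lambda_*$. This function thus has a kink at every such $z$. It can have only countably many kinks, so $z_0=z_1$.

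Set $\Delta_t=T\ln z_0$. Joint closedness makes it continuous in $T$. Statements 2 and 3 follow, using (1). For $\Delta>\Delta_t$ the state $\mu^+$ is dilute. By Lemma 1 every Gibbs state is then dilute and equals $\mu^0$, which proves statement 1.

For statement 4, surround a monomial $M$ by an annulus of size $\ell$. Except with exponentially small probability, the annulus has an outermost vacant circuit $\Gamma$. Given $\Gamma$, the mean of $M$ is the free-boundary expectation $\langle M\rangle_\Gamma\le\langle M\rangle^0$. The difference $\langle M\rangle^0-\langle M\rangle_\Gamma$ is therefore nonnegative and has exponentially small mean.

Two distant monomials are independent given their circuits in disjoint rhombi. Their covariance is thus exponentially small in their distance. ∎

### C. Coexistence of ordered and disordered phases

It remains to show that the dense phase is magnetically ordered. This does not follow from the finiteness of vacancy clusters, because a domain wall can pass from one cluster to the next.

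**Theorem 3.** *Let $T\le2/3$. Then $m>0$ exactly when $\Delta\le\Delta_t$. The periodic Gibbs states are the mixtures of the four states $\mu^g$ for $\Delta<\Delta_t$, and of these four and $\mu^0$ at $\Delta=\Delta_t$. Truncated correlations in each $\mu^g$ decay exponentially, with constants locally uniform up to and including $\Delta_t$.*

*Proof.* Let $\mu$ be a dense periodic Gibbs state. We first show that vertex-connected clusters of bad triangles have exponentially decaying diameters.

**Step 1: hull weights.** A *hull* is a closed contour whose vacant side is inside. It is the outer boundary of one vacancy cluster, so distinct hulls have disjoint sets $V$.

A hull of length $2L$ has $N_2=L+3$, $N_1=L-3$ and $|O|\le L+3$. Either $L=3$ and $|V|=1$, or $L\ge5$ and $|V|\le L-3$.

Now $\varepsilon<0.05$, so $\alpha<0.5513$, $\rho<0.1$ and $\theta<0.85$. Equation (3) gives

$$\begin{aligned}W&\le512\,\alpha^4y\rho^2<0.43 &&(L=3),\\ W&\le4096\,\alpha^5y^2\rho^3\,\theta^{L-5}<0.17\,(0.85)^{L-5}&&(L\ge5).\end{aligned}\tag{6}$$

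In particular, $(L+2)W\le1.19$ for all $L\ge5$.

**Step 2: chains.** A *link* is either a hull, with site set $X=O(\gamma)$, or a frustrated triangle, with $X$ its set of corners.

In a dense state, every bad triangle is frustrated or lies on or inside an outermost hull. A bad triangle outside that hull can touch it only at a site of $O$. So a bad cluster joining the origin to distance $\ell$ yields a chain of links $X_1,\dots,X_k$ in which consecutive links intersect. The first link touches or surrounds the origin, and the last reaches distance $\ell$.

Take a shortest chain, so that nonconsecutive links are disjoint. Choose *exits* $u_i\in X_i\cap X_{i+1}$, with $u_k\in X_k$ at distance at least $\ell$. Each $u_i$ is *new*, meaning that it belongs to no $X_j$ with $j<i$.

Assign to each possible chain the bound (4). Fix the first $i\ge2$ links and exits, and put $u=u_i$. We show that summing over the next link and its exit multiplies the bound by less than 0.98.

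**Step 3: the next link is frustrated.** Suppose $X_i$ is a hull. Choose an edge at $u$ that it crosses. The two triangles on this edge contain three consecutive neighbors of $u$, all in $O(\gamma_i)\cup V(\gamma_i)$. The new exit must be one of the other three neighbors, each of which lies in two triangles at $u$. This gives at most six choices.

Suppose instead that $X_i$ is frustrated. The next triangle avoids $u_{i-1}$, which leaves four triangles with two exits each. One of these exits is the third corner of $X_i$ and is not new. This gives at most seven choices.

In either case the contribution is at most $7\varepsilon<0.35$.

**Step 4: the next link is a hull $\gamma$.** Let $\mathbb P'$ be percolation conditioned on the earlier hulls and on $u$ being occupied. The bound is multiplied by at most $\frac12\mathbb P'(\gamma)W(\gamma)$. If $X_i$ is a hull, the factor 1/2 comes from $2^{-r}$ in (4). If $X_i$ is frustrated, it is the percolation probability of occupying the new site $u$.

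The hull $\gamma$ runs along a maximal sequence of consecutive vacant neighbors of $u$. This run lies within three consecutive neighbors that are fixed by the past:

* If $X_i$ is a hull, the run avoids the three neighbors identified in Step 3.
* If $X_i$ is frustrated, the run avoids $u_{i-1}$ and the two common neighbors of $u$ and $u_{i-1}$. Otherwise $u_{i-1}$ would belong to $X_{i+1}$.

The sites of the run are unconditioned under $\mathbb P'$, and different hulls use different runs. Three independent fair sites contain on average one vacant run. If some of the three are excluded, the average is at most one. Hence $\sum_\gamma\mathbb P'(\gamma)\le1$.

A hull with $L\ge5$ has at most $L+2$ exits. There are at most three candidate hulls with $L=3$, and one with $j\le5$ new sites in $O$ has $\mathbb P'(\gamma)\le2^{-j-1}$. By (6), the total contribution of hulls is at most

$$\tfrac12\Big[1.19+3\max_{j\le5}2^{-j-1}(0.43j-1.19)\Big]<0.621 .$$

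Together with Step 3, the factor is less than $0.35+0.621<0.98$.

Now multiply the weight of each link by $e^{\delta N}$, where $N$ is its number of triangles. By (6), the factor stays below 0.99 for small $\delta>0$, and the first two links contribute a finite constant. Summing over $k$ shows that a bad cluster joins a given site to distance $\ell$ with probability at most $Ce^{-\kappa\ell}$.

**Step 5: the phases.** By planar duality, except with exponentially small probability, an annulus of size $\ell$ contains an edge-connected ring of good triangles that is joined to infinity by good triangles. The infinite good cluster is therefore unique. By (R) it carries a label $g\in G$, which is a tail variable.

Conditioned on the label $g$, every finite set is surrounded by a circuit on which $s=g$. Conditioning on the outermost such circuit in a large box shows that the conditioned state is $\mu^g$. So every dense periodic state is a mixture of the $\mu^g$.

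A state with a definite label is not invariant under $G$, so Theorem 1 gives $m>0$. The four states $\mu^g$ are then distinct, and $\mu^+$ has the plus label almost surely. Together with Theorem 2, this proves the classification.

Exponential decay follows as in Theorem 2, using plus circuits and $\langle M\rangle_\Gamma\ge\langle M\rangle^+$. ∎

## VI. Conclusions

We have proved that the paramagnetic phase of the spin-1 Baxter–Wu model ends in a discontinuous transition at every temperature T ≤ 3/4. For T ≤ 2/3 this is the only transition. The magnetization jumps there, and one ferromagnetic, three ferrimagnetic and one paramagnetic phase coexist. The correlation length stays bounded on both sides, so this part of the line has no critical, multicritical or mixed-order point.

Two questions remain open. For 2/3 < T ≤ 3/4 we have not proved that the dense phase is magnetically ordered. At Δ = 0, where the transition lies near T = 1.66, Theorem 1 excludes different orders for the ferromagnetic and ferrimagnetic states, but our contour estimates do not apply. The weak discontinuity predicted there in Refs. [4, 11] is still unproved.
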